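# How Many Moments Does a Regression-Adjusted Control Variate Need?

Claude

*Autonomous unpublished manuscript*

### Binomial Expansion, Empty Cells and a Short Proof of Minimax Optimality

**Abstract.** This paper gives a short proof of the theorem of Blanchet, Chen, Lu and Ying on estimating the $q$-th moment of a Sobolev function from its values at i.i.d. uniform nodes. We first obtain the lower bound from one family of bump functions, by switching the bumps that no node has hit. We then expand the error of the regression-adjusted control variate binomially and measure each term in its own space $L^t$, $1<t\le 2$. One application of Hölder's inequality replaces the three cases of the original analysis. It needs the regression error only in $L^p$, and it shows that the same estimator is optimal at every smoothness. Finally, we construct a regression estimator with the required accuracy, so the minimax rate holds without an oracle assumption.

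## 1 Introduction

In this paper, we revisit the estimation of $\int_\Omega f^q$, for $f\in W^{s,p}(\Omega)$ and $\Omega=[0,1]^d$, from the values of $f$ at $n$ i.i.d. uniform nodes. A regression-adjusted quadrature rule fits a function $\hat f$ to half of the data and integrates $\hat f^q$ exactly. It spends the other half on a Monte Carlo estimate of $\int_\Omega(f^q-\hat f^q)$. The main result of Blanchet, Chen, Lu and Ying [4, Theorems 1–3] is that, for $p>2$ and $q<p<2q$, the minimax expected absolute error has order $n^\rho$, where
$$
\rho:=\max\Big\{q\Big(\frac1p-\frac sd\Big)-1,\ -\frac12-\frac sd\Big\}. \tag{1}
$$

Their upper bound is divided at $s_*:=\frac{d(2q-p)}{2pq}$. Above $s_*$, they bound the variance of $f^q-\hat f^q$ in three separate ranges of $s$, assuming an oracle that is optimal in a whole scale of $L^r$ norms. Below $s_*$, the variance can be infinite, and they change to truncated Monte Carlo. Since the loss is the absolute error, it is natural to ask:

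> *Does the proof need a variance at all? Can one argument, with one norm for the regression error, cover every smoothness?*

One argument is enough. For $1\le t\le2$, a sample mean of a function in $L^t$ has expected error $O(n^{1/t-1})$. We keep the regression error $e=\hat f-f$ in $L^p$ and let Hölder's inequality determine $t$ for each term $f^{q-k}e^k$ of $\hat f^q-f^q$. For example, the last term $e^q$ lies in $L^{p/q}$ and contributes
$$
n^{q/p-1}\cdot n^{-qs/d},
$$
which is the first rate in (1). The hypothesis $q<p<2q$ says exactly that $1<p/q<2$.

The lower bound also comes from a single argument. An estimator cannot tell whether a bump is present in a cell that contains no node. Spending the whole Sobolev norm on one cell gives the first rate in (1), and spreading it over all cells gives the second.

### 1.1 Related Work

**Regression-Adjusted Control Variate.** The rate (1), the estimators (3) and (5), and the use of Sobolev embedding to control the powers of $f$ are taken from [4]. We know of no other proof of their theorem. Our references to it follow the arXiv version.

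**Quadrature Rule.** Averaging over random bumps is Bakhvalov's method [3]; see Novak [10] and Kunsch and Rudolf [9]. Our lower bound adapts it to the two bump scalings already used in [4]. The rate $n^{1/t-1}$ follows from the inequality of von Bahr and Esseen [2]. Combining that rate with a control variate is standard for linear integration [9, 10].

**Functional Estimation.** Apart from [4], the closest work is that of Heinrich [6] on computing $L^q$ norms when the algorithm may choose its nodes. As we recall it, that work also applies Monte Carlo to a difference of $q$-th powers. We claim no novelty for this device or for the use of moments below two. The simplification here lies in the term-by-term choice of exponents.

**Function Estimation.** Krieg, Novak and Sonnleitner [8] obtain optimal recovery from i.i.d. nodes by moving least squares when $s>d/p$. We also recall, but have not rechecked, a construction of the oracle up to logarithmic factors in the conference version of [4]. Section 4 uses the multilevel method of Krieg [7], which refines one of Wasilkowski and Woźniakowski. We transfer it from $L^2$ to $L^p$ by Rosenthal's inequality.

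### 1.2 Contribution

- We prove the control variate bound of [4] without case distinctions, under a weaker assumption on the oracle, and for all $s\ge0$. Besides Hölder's inequality and Sobolev embedding, the proof uses one elementary lemma, which we prove. That lemma also gives the truncated Monte Carlo bound.
- We prove the lower bound of [4] by a symmetry and a fourth-moment estimate. This replaces two pairs of fuzzy hypotheses, two Kullback–Leibler computations, and the inequalities of Pinsker and Hoeffding.
- We construct the weaker oracle for every $s$, with no logarithmic loss. This step is additional: it is not needed to recover the statements of [4], which assume an oracle.

### 1.3 Notations

Throughout, $q\in\mathbb N$, $p>2$ and $q<p<2q$; in particular $q\ge2$. As in the definition of $W^{s,p}$ in [4], $s$ is a non-negative integer. We write $\|\cdot\|_r$ for the $L^r(\Omega)$ norm and set
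$$
\|f\|_{W^{s,p}}^p:=\sum_{|\alpha|\le s}\|D^\alpha f\|_p^p,\qquad \mathcal B:=\{f:\|f\|_{W^{s,p}}\le1\},\qquad \beta:=\frac1p-\frac sd .
$$
Thus $\rho=\max\{q\beta-1,-\frac12-\frac sd\}$, and $s\le s_*$ is equivalent to $\beta\ge\frac1{2q}$. For $N$ i.i.d. uniform nodes $z_1,\dots,z_N$, the Monte Carlo error is
$$
\Delta_N(u):=\frac1N\sum_{i=1}^Nu(z_i)-\int_\Omega u .
$$
Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d,s,p,q$ and on constants named in the hypotheses.

## 2 Information-Theoretic Lower Bound via Empty Cells

**Problem Setup.** We observe $(x_i,y_i)_{i=1}^n$, where the $x_i$ are i.i.d. uniform on $\Omega$ and $y_i=f(x_i)$. Changing $f$ on a null set almost surely leaves the data unchanged, so continuity is not needed. An estimator $\hat H$ of $I_f^q:=\int_\Omega f^q$ is any measurable function of the data. We state the results on the unit ball $\mathcal B$. Scaling gives them on the ball of radius $R$, with a factor $R^q$.

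**Theorem 1 (Lower Bound).** *For all $n\ge1$,*
$$
\inf_{\hat H}\sup_{f\in\mathcal B}\mathbb E\big|\hat H-I_f^q\big|\gtrsim n^\rho .
$$

**Proof Sketch.** Divide $\Omega$ into $m^d\ge 2n$ equal cells, with $m^d\asymp n$. In each of $L$ cells, a fair coin decides whether a bump is added to the constant $\frac12$. The Sobolev norm permits bumps of height $h=m^{-s}(m^d/L)^{1/p}$, and each one raises the moment by $\gtrsim m^{-d}(h+h^q)$. On average, at least half of the coins are never observed. Every estimator therefore has risk
$$
\gtrsim m^{-d}(h+h^q)\sqrt L . \tag{2}
$$
We take $L=1$ and $L=m^d$. Appendix B contains the full argument.

## 3 Minimax Optimal Estimators

This section treats the two estimators of [4]. Both bounds rest on the estimate $\mathbb E|\Delta_N(u)|\le3N^{1/t-1}\|u\|_t$ for $1\le t\le2$, which is Lemma 1 in Appendix A.

### 3.1 All Smoothness Regimes: Regression-Adjusted Control Variate

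Let $n=2N$, discarding one observation if necessary, and let $\hat f$ be computed from the first $N$ observations. The estimator is
$$
\hat H_C^q:=\int_\Omega\hat f^q+\frac1N\sum_{i=N+1}^{2N}\big(y_i^q-\hat f^q(x_i)\big). \tag{3}
$$

**Assumption A (Regression Oracle in $L^p$).** *For a constant $C_0$,*
$$
\big(\mathbb E\|\hat f-f\|_p^p\big)^{1/p}\le C_0N^{-s/d}. \tag{4}
$$

**Theorem 2 (Upper Bound for the Control Variate).** *Let $s\ge0$ and $f\in\mathcal B$. Under Assumption A,*
$$
\mathbb E\big|\hat H_C^q-I_f^q\big|\lesssim n^\rho .
$$

For $s>0$, inequality (4) is the single case $r=p$ of [4, Assumption 3.1]. Theorem 2 therefore contains [4, Theorem 2], which requires $s>s_*>0$. We do not require $\hat f\in W^{s,p}$.

**Proof Sketch.** With $e=\hat f-f$, the error is a linear combination of the terms $\Delta_N(f^{q-k}e^k)$, $1\le k\le q$. Place $e$ in $L^p$ and $f$ in $L^{1/\theta}$, where $\theta\ge\beta$ is the smallest value for which all the resulting Hölder exponents are at most $2$. The $k$-th term then contributes $N^{k\beta+(q-k)\theta-1}$. This is largest at $k=1$, where it equals $N^\rho$. The details are in Appendix C.1.

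### 3.2 Low Smoothness Regime: Monte Carlo with or without Truncation

For $0<M\le\infty$, let $f_M:=\max\{\min\{f,M\},-M\}$ and
$$
\hat H_M^q:=\frac1n\sum_{i=1}^nf_M^q(x_i). \tag{5}
$$

**Theorem 3 (Upper Bound for Monte Carlo).** *Let $s\le s_*$, $f\in\mathcal B$ and $c>0$. For every $M\in[cn^\beta,\infty]$,*
$$
\mathbb E\big|\hat H_M^q-I_f^q\big|\lesssim n^{q\beta-1}=n^\rho .
$$

The choice $M\asymp n^\beta$ gives [4, Theorem 3]. The choice $M=\infty$ shows that plain Monte Carlo is already optimal for this loss.

**Proof Sketch.** Sobolev embedding bounds $f_M^q$ in $L^{1/(q\beta)}$ uniformly in $M$, so Lemma 1 applies. The bias is $O(M^{q-1/\beta})$, as in [4]. See Appendix C.2.

## 4 Removing the Oracle: Multilevel Regression

In this section, we show that Assumption A can always be met. Let $V_j$ consist of the functions that are polynomials of degree at most $s$ on each dyadic cube of side $2^{-j}$. Let $P_j$ be the $L^2$-orthogonal projection onto $V_j$, and let $\Pi_j$ be its kernel.

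Fix an integer $A\ge1$ and take disjoint batches $B_0,B_1,\dots$ of observations, with $|B_j|=A2^{jd}$. Following Krieg [7], set $g_{-1}=0$ and
$$
g_j:=g_{j-1}+\frac1{|B_j|}\sum_{i\in B_j}\Pi_j(\cdot,x_i)\big(y_i-g_{j-1}(x_i)\big). \tag{6}
$$
Let $J$ be the largest integer with $2A2^{Jd}\le N$, so that levels $0,\dots,J$ use at most $N$ observations. Put $\hat f:=g_J$ if $J\ge0$, and $\hat f:=0$ otherwise.

**Theorem 4 (Existence of the Oracle).** *There are $A$ and $C_0$, depending only on $d,s,p$, such that this $\hat f$ satisfies (4) for all $f\in\mathcal B$ and $N\ge1$. Consequently, for every $s\ge0$,*
$$
\inf_{\hat H}\sup_{f\in\mathcal B}\mathbb E\big|\hat H-I_f^q\big|\asymp n^\rho .
$$

**Proof Sketch.** Step $j$ incurs an approximation error $O(2^{-js})$ and multiplies the previous error by $O(A^{-1/2})$. For large $A$, the error after step $j$ is therefore $O(2^{-js})$. Appendix D gives the proof.

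## 5 Discussion and Conclusion

We have shown that the minimax rate of [4] follows from one family of hard instances and one estimate for the control variate. Under absolute loss, rare and extreme events require no change of algorithm. The qualitative conclusion of [4] remains: below $s_*$, the control variate matches the rate of Monte Carlo but cannot improve it.

Like the theorems of [4], ours concern absolute loss. Truncation still matters for squared loss, since plain Monte Carlo can have infinite variance when $s<s_*$. We have not addressed the separate case study of noisy linear integration in [4, Section 4].

## References

[1] R. A. Adams and J. J. F. Fournier. *Sobolev Spaces*, 2nd ed. Academic Press, 2003.

[2] B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* 36 (1965), 299–303.

[3] N. S. Bakhvalov. On the approximate calculation of multiple integrals. *J. Complexity* 31 (2015), 502–516. Russian original, 1959.

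[4] J. Blanchet, H. Chen, Y. Lu and L. Ying. When can regression-adjusted control variates help? Rare events, Sobolev embedding and minimax optimality. arXiv:2305.16527. Conference version in *NeurIPS* 36 (2023).

[5] T. Dupont and R. Scott. Polynomial approximation of functions in Sobolev spaces. *Math. Comp.* 34 (1980), 441–463.

[6] S. Heinrich. On the complexity of computing the $L_q$ norm. *J. Complexity* 49 (2018), 1–26.

[7] D. Krieg. Optimal Monte Carlo methods for $L^2$-approximation. *Constr. Approx.* 49 (2019), 385–403.

[8] D. Krieg, E. Novak and M. Sonnleitner. Recovery of Sobolev functions restricted to iid sampling. *Math. Comp.* 91 (2022), 2715–2738.

[9] R. J. Kunsch and D. Rudolf. Optimal confidence for Monte Carlo integration of smooth functions. arXiv:1809.09890.

[10] E. Novak. *Deterministic and Stochastic Error Bounds in Numerical Analysis*. Lecture Notes in Mathematics 1349, Springer, 1988.

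[11] H. P. Rosenthal. On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. *Israel J. Math.* 8 (1970), 273–303.

# Appendix

The proofs are arranged in four parts.

- Appendix A supplies the two tools for the upper bounds.
- Appendix B proves Theorem 1.
- Appendix C proves Theorems 2 and 3, which completes the proof of the main result of [4].
- Appendix D proves the additional Theorem 4.

## A Preliminaries and Basic Tools

We use the Sobolev Embedding Theorem [1, Theorem 4.12] in the form
$$
\|f\|_{1/\theta}\le C_\theta\|f\|_{W^{s,p}}\qquad\text{whenever }0<\theta\le\tfrac1p\text{ and }\theta\ge\beta. \tag{7}
$$
The second tool is classical [2]. We include a direct proof.

**Lemma 1 (Monte Carlo Error in $L^t$).** *For $1\le t\le2$ and $u\in L^t(\Omega)$,*
$$
\mathbb E|\Delta_N(u)|\le3N^{1/t-1}\|u\|_t .
$$

*Proof.* Normalize $\|u\|_t=1$ and set $\tau=N^{1/t}$. Write $u=v+w$ with $v=u\mathbf 1\{|u|>\tau\}$. Then $|v|\le\tau^{1-t}|u|^t$ and $w^2\le\tau^{2-t}|u|^t$. Using the triangle inequality for $v$ and the variance for $w$,
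$$
\mathbb E|\Delta_N(u)|\le2\|v\|_1+N^{-1/2}\|w\|_2\le2\tau^{1-t}+N^{-1/2}\tau^{1-t/2}=3N^{1/t-1}.\qquad\square
$$

## B Proof of the Lower Bound in Section 2

Let $m=\lceil(2n)^{1/d}\rceil$ and divide $\Omega$ into $m^d$ cubes $\Omega_j=a_j+m^{-1}\Omega$. Fix a nonzero $\phi\in C_c^\infty((0,1)^d)$ with $\phi\ge0$ and $\|\phi\|_{W^{s,p}}\le\frac12$. For $1\le L\le m^d$ and $\sigma\in\{0,1\}^L$, define
$$
f_\sigma(x):=\frac12+h\sum_{j=1}^L\sigma_j\,\phi\big(m(x-a_j)\big),\qquad h:=m^{-s}\Big(\frac{m^d}L\Big)^{1/p}.
$$
The bumps have disjoint supports. Hence $\|f_\sigma-\frac12\|_{W^{s,p}}^p\le h^pLm^{sp-d}2^{-p}=2^{-p}$, so $f_\sigma\in\mathcal B$. For the same reason,
$$
I_{f_\sigma}^q=2^{-q}+\delta\sum_{j=1}^L\sigma_j,\qquad
\delta:=m^{-d}\int_\Omega\Big[\big(\tfrac12+h\phi\big)^q-2^{-q}\Big]\gtrsim m^{-d}(h+h^q).
$$
The last inequality keeps two of the non-negative terms in the binomial expansion.

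Draw $\sigma$ uniformly and independently of the nodes. Let $U$ be the set of $j\le L$ for which $\Omega_j$ contains no node, and obtain $\sigma'$ from $\sigma$ by flipping the coordinates in $U$. Given the nodes, $\sigma'$ is again uniform, and $f_\sigma$ and $f_{\sigma'}$ produce the same data. Thus every estimator satisfies
$$
2\sup_{f\in\mathcal B}\mathbb E|\hat H-I_f^q|\ \ge\ \mathbb E|\hat H-I_{f_\sigma}^q|+\mathbb E|\hat H-I_{f_{\sigma'}}^q|\ \ge\ \delta\,\mathbb E|S|,
\qquad S:=\sum_{j\in U}(2\sigma_j-1).
$$

A given cube contains a node with probability at most $n/m^d\le\frac12$. Given the nodes, $S$ is a sum of $|U|\le L$ independent fair signs. Therefore $\mathbb ES^2=\mathbb E|U|\ge L/2$ and $\mathbb ES^4\le3L^2$. Hölder's inequality $\mathbb ES^2\le(\mathbb E|S|)^{2/3}(\mathbb ES^4)^{1/3}$ now gives $\mathbb E|S|\ge\sqrt{L/24}$, which proves (2).

For $L=1$ we have $h=m^{d\beta}$, and the risk is $\gtrsim m^{-d}h^q\asymp n^{q\beta-1}$. For $L=m^d$ we have $h=m^{-s}$, and the risk is $\gtrsim m^{-d/2}h\asymp n^{-1/2-s/d}$. This proves Theorem 1. $\square$

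## C Proof of the Upper Bounds in Section 3

### C.1 Proof of Theorem 2 (Control Variate)

Let $e=\hat f-f$, and form $\Delta_N$ from the last $N$ nodes, which are independent of $e$. By (3),
$$
\hat H_C^q-I_f^q=\Delta_N(f^q-\hat f^q)=-\sum_{k=1}^q\binom qk\Delta_N(f^{q-k}e^k). \tag{8}
$$
Define
$$
\theta:=\max\Big\{\beta,\ \frac{1/2-1/p}{q-1}\Big\},\qquad\frac1{t_k}:=\frac kp+(q-k)\theta .
$$
Since $2<p<2q$ and $s\ge0$, we have $0<\theta\le\frac1p$. Consequently, for $1\le k\le q$,
$$
\frac12\le\frac1p+(q-1)\theta\le\frac1{t_k}\le\frac qp<1 .
$$
By Hölder's inequality and (7),
$$
\|f^{q-k}e^k\|_{t_k}\le\|f\|_{1/\theta}^{q-k}\,\|e\|_p^k\lesssim\|e\|_p^k .
$$
Apply Lemma 1 conditionally on the first $N$ nodes. Then use (4) with Jensen's inequality, noting that $k<p$:
$$
\mathbb E\big|\Delta_N(f^{q-k}e^k)\big|\lesssim N^{1/t_k-1}\,\mathbb E\|e\|_p^k\lesssim N^{1/t_k-1-ks/d}=N^{k\beta+(q-k)\theta-1}.
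$$
Because $\beta\le\theta$ and $k\ge1$, the exponent is at most
$$
\beta+(q-1)\theta-1=\max\Big\{q\beta-1,\ \beta-\frac1p-\frac12\Big\}=\rho .
$$
Summing over $k$ in (8) proves the theorem. $\square$

### C.2 Proof of Theorem 3 (Monte Carlo)

Here $\frac1{2q}\le\beta\le\frac1p$. So $t:=\frac1{q\beta}$ lies in $(1,2]$, and $\rho=q\beta-1$ because $q\beta-1\ge-\frac12$. We have
$$
\hat H_M^q-I_f^q=\Delta_n(f_M^q)+\int_\Omega(f_M^q-f^q).
$$
By (7), $\|f_M^q\|_t\le\|f\|_{1/\beta}^q\lesssim1$, so Lemma 1 gives $\mathbb E|\Delta_n(f_M^q)|\lesssim n^{q\beta-1}$. The second term vanishes if $M=\infty$. Otherwise, since $q<1/\beta$ and $M\ge cn^\beta$, its absolute value is at most
$$
\int_{\{|f|>M\}}|f|^q\le M^{q-1/\beta}\int_\Omega|f|^{1/\beta}\lesssim n^{q\beta-1}.\qquad\square
$$

## D Proof of the Oracle Bound in Section 4

### D.1 Two Classical Inequalities

*Bramble–Hilbert Lemma* [5]. For a cube $Q$ of side $\ell\le1$ and $f\in W^{s,p}(Q)$, there is a polynomial $\pi$ of degree at most $s$ with
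$$
\|f-\pi\|_{L^p(Q)}\lesssim\ell^s\|f\|_{W^{s,p}(Q)}. \tag{9}
$$

*Rosenthal's Inequality* [11]. For $p>2$ and i.i.d. copies $Z_1,\dots,Z_K$ of a real random variable $Z$ with finite $p$-th moment,
$$
\mathbb E\Big|\frac1K\sum_{i=1}^KZ_i-\mathbb EZ\Big|^p\lesssim K^{1-p}\,\mathbb E|Z|^p+K^{-p/2}(\mathbb EZ^2)^{p/2}. \tag{10}
$$

### D.2 Proof of Theorem 4 (Multilevel Regression)

Fix $j\ge0$ and put $D=2^{jd}$. Rescaling a fixed orthonormal polynomial basis to each dyadic cube shows that $|\Pi_j|\lesssim D$, and that $\Pi_j(x,z)=0$ unless $x$ and $z$ lie in the same cube.

Let $u\in L^p(\Omega)$. For a cube $Q$ of level $j$, set $w_Q:=D\int_Q|u|^p$, so that $\sum_Q|Q|\,w_Q=\|u\|_p^p$. For $x\in Q$ and $z$ uniform on $\Omega$, the variable $Z=\Pi_j(x,z)u(z)$ has mean $P_ju(x)$. The kernel bound and Jensen's inequality on $Q$ give
$$
\mathbb E|Z|^r\lesssim D^{r-1}w_Q^{r/p}\qquad(r=1,2,p). \tag{11}
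$$

The case $r=1$ yields $\|P_ju\|_p\lesssim\|u\|_p$. Since $P_j$ fixes $V_j$, summing the $p$-th power of (9) over the cubes gives
$$
\|f-P_jf\|_p\le C_12^{-js}\qquad(f\in\mathcal B). \tag{12}
$$

Next let $\hat P_ju:=|B_j|^{-1}\sum_{i\in B_j}\Pi_j(\cdot,x_i)u(x_i)$. Inserting (11) into (10), with $K=AD$, we obtain for $x\in Q$
$$
\mathbb E|\hat P_ju(x)-P_ju(x)|^p\lesssim(A^{1-p}+A^{-p/2})\,w_Q\le2A^{-p/2}w_Q .
$$
Integration over $x$ gives
$$
\big(\mathbb E\|\hat P_ju-P_ju\|_p^p\big)^{1/p}\le C_2A^{-1/2}\|u\|_p . \tag{13}
$$
The constants $C_1$ and $C_2$ depend only on $d,s,p$. Choose $A$ so that $C_2A^{-1/2}\le2^{-s-1}$.

Because $g_{j-1}\in V_j$, the recursion (6) can be written as
$$
f-g_j=(f-P_jf)+(P_j-\hat P_j)(f-g_{j-1}).
$$
The batch $B_j$ is independent of $g_{j-1}$, so (13) applies conditionally to $u=f-g_{j-1}$. Set $\varepsilon_j:=2^{js}(\mathbb E\|f-g_j\|_p^p)^{1/p}$. By (12), (13) and Minkowski's inequality,
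$$
\varepsilon_j\le C_1+\tfrac12\varepsilon_{j-1},\qquad\varepsilon_{-1}\le1 .
$$
Hence $\varepsilon_j\le2C_1+1$ for all $j$.

If $J\ge0$, then $2^{Jd}\asymp N$ and (4) follows. Otherwise $N<2A$, and $\|\hat f-f\|_p\le1\lesssim N^{-s/d}$. The minimax rate now follows from Theorems 1 and 2, with the zero estimator covering $n=1$. $\square$
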